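\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newenvironment{pf}{\noindent{\sl Proof}\ \ }{\ $\bullet$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\tens}{\otimes}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\begin{center}
{\LARGE PLANAR COUNTING AND QUANTUM\\[4pt] ISOMORPHISM OF COMPLEX TENSORS}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} We determine the domain sizes for which planar
partition functions characterise complex-valued constraint functions up to
quantum isomorphism. The theorem of Man\v cinska--Roberson and Cai--Young
extends to complex values exactly when the domain has at most four points. On
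five points it fails even if limits of quantum isomorphisms are allowed. For
planar Holant problems we show that the orbit closure converse of the Holant
theorem holds exactly on domains of at most two points, while the converse for
nondegenerate families holds on every domain and over every field.
\end{quote}

\section{Introduction}

In \cite{MR}, Man\v cinska and Roberson proved that two graphs receive the same
number of homomorphisms from every planar graph if and only if they are quantum
isomorphic. Cai and Young \cite{CY1} extended this to planar counting
constraint satisfaction problems (\#CSP) with real-valued constraint functions
of any arity. These are planar versions of a theorem of Lov\'asz \cite{Lov}.
Without planarity the restriction to real values is unnecessary: constraint
functions over any field of characteristic zero are determined up to
isomorphism by their partition functions \cite{CG,You}. For the more general
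Holant problems, complex values bring in vanishing signatures \cite{CGW}, but
there are two converses to Valiant's Holant theorem \cite{Val} which take these
into account \cite{CY2}, see also \cite{Acu}. Families with the same partition
functions have intersecting orbit closures, and they lie in the same orbit if
no vanishing is present. The planar theory, on the other hand, rests on
compact quantum groups and hence on complex conjugation. To our knowledge, it
has remained open whether any of these three results has a planar version for
arbitrary complex values.

Here we settle all three questions. The \#CSP theorem holds for complex
constraint functions on a domain of size $q$ if and only if $q\le4$
(Corollary~\ref{csp}). For each $q\ge5$ there are two explicit constraint
functions which no planar instance distinguishes from zero, although zero is
not even a limit of families quantum isomorphic to them. The orbit closure
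converse holds for planar Holant problems if and only if $q\le2$
(Corollary~\ref{holant}). The converse in the absence of vanishing holds
without restriction (Proposition~\ref{nondeg}). The two thresholds are those
beyond which the quantum permutation group $S_q^+$ and the free orthogonal
quantum group $O_q^+$ cease to be coamenable \cite{Ban1,Ban2}.

We work throughout with a universal algebra $M(\CF,\CG)$ of maps between two
families of tensors, presented by generators and relations as for the
comeasuring algebras in \cite{Maj}. It needs no $*$-structure, and we call two
families quantum isomorphic when it is nonzero. The definition in
\cite{MR,CY1} also asks for self-adjoint generators. Our counterexamples
exclude the weaker notion and our positive results for \#CSP produce the
stronger one, so the threshold $q=4$ applies to both. The counterexamples
combine a cancellation property of $M(\CF,\CG)$ with an Euler characteristic
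count of the kind used in small cancellation theory \cite{LS}. The positive
results apply classical invariant theory through the known descriptions of
$S_4^+$ and $O_2^+$ as twists of $SO_3$ and $SU_2$ \cite{BB,Ban1}.

Section~2 sets up the universal algebra and gives criteria for it to be nonzero
or zero. Section~3 treats constraint functions, with the counterexample in
Section~3.1, the dependence on arity in Section~3.2 and the small domains in
Section~3.3. Section~4 deals with Holant problems.

\section{General constructions}

Let $k$ be a field and $V=k^q$, with basis $e_i$ and bilinear form
$e_i\cdot e_j=\delta_{ij}$. A {\em signature} of arity $n\ge1$ is an element of
$V^{\tens n}$, and a {\em family} $\CF=(F_s)_{s\in I}$ is an indexed set of
signatures, of arities $n_s$. Two families are compared only when they have the
same index set and arities.

A {\em diagram} with $n$ legs is a finite graph drawn without crossings in a
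disc, with $n$ edge ends on the boundary. Each vertex has a label $s\in I$ and
degree $n_s$. The edge ends at each vertex, and those on the boundary, are
numbered consecutively anticlockwise. We allow loops, multiple edges, and arcs
and circles without vertices. The {\em value} $D_\CF\in V^{\tens n}$ of a
diagram $D$ is obtained by placing $F_s$ at each vertex labelled $s$ and
contracting along the edges. One can allow clockwise numberings too, by adding
the mirror images of the signatures to the family. Our results hold with either
convention.

A {\em gadget} is a formal linear combination of diagrams with the same number
of legs, and $P_n(\CF)\subseteq V^{\tens n}$ is the space of values of gadgets
with $n$ legs. We write $\CF\equiv\CG$, and call the families {\em planar
indistinguishable}, if $D_\CF=D_\CG$ for every closed diagram $D$, meaning one
with no legs. Gluing two discs corresponds to the pairing
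\[ \langle x,y\rangle=\sum x^{i_1\cdots i_n}y^{i_n\cdots i_1}. \]
We call $\CF$ {\em nondegenerate} if this pairing is nondegenerate on every
$P_n(\CF)$. This is the planar form of the non-vanishing condition in
\cite{CY2}.

An {\em elementary operation} $E_\CF:V^{\tens n}\to V^{\tens m}$ inserts some
$F_s$, or inserts the cup $\sum e_i\tens e_i$, or contracts two adjacent
factors. Cutting a diagram into horizontal slices expresses its value as a
sequence of elementary operations applied to $1\in k$, and every such sequence
comes from a diagram. If $L$ is a gadget with $m$ legs, attaching the slice $E$
to it gives a gadget $E^\vee L$ with $n$ legs such that, for every family,
\begin{equation}\label{transpose}
\langle E_\CF x,L_\CF\rangle=\langle x,(E^\vee L)_\CF\rangle,\qquad
x\in V^{\tens n}.
\end{equation}

For families $\CF,\CG$ on $V$, let $M(\CF,\CG)$ be the unital associative
algebra generated by a $q\times q$ matrix $u=(u^a{}_i)$ with relations
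\[ \sum_i u^a{}_iu^b{}_i=\delta^{ab},\qquad
   \sum_a u^a{}_iu^a{}_j=\delta_{ij},\qquad
   \sum_{i_1,\dots,i_n} u^{a_1}{}_{i_1}\cdots u^{a_n}{}_{i_n}
   F_s^{i_1\cdots i_n}=G_s^{a_1\cdots a_n}, \]
where $n=n_s$. These are the relations attached to tensors in
\cite[Section~2]{Maj}, imposed for the form, the cup and the signatures. We say
that $\CF,\CG$ are {\em quantum isomorphic} if $M(\CF,\CG)\ne0$.

Let $u^{(n)}$ be the $q^n\times q^n$ matrix with entries
$u^{a_1}{}_{i_1}\cdots u^{a_n}{}_{i_n}$. Multiplying the relations on both sides
by monomials, we see that their ideal in the free algebra is the linear span of
the entries of the matrices
\begin{equation}\label{ideal}
u^{(m)}E_\CF-E_\CG u^{(n)},\qquad E\ \hbox{elementary}.
\end{equation}

\begin{propos}[cf.\ \cite{MR,CY1}]\label{easy}
Over $M(\CF,\CG)$ the matrices $u^{(n)}$ are invertible, and
$u^{(n)}K_\CF=K_\CG$ for every gadget $K$ with $n$ legs. In particular, quantum
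isomorphic families are planar indistinguishable, and $F_s=0$ if and only if
$G_s=0$ for such families.
\end{propos}
\begin{pf}
By the first two relations, the inverse of $u^{(n)}$ has the entries
$u^{a_n}{}_{i_n}\cdots u^{a_1}{}_{i_1}$. The formula follows by applying
(\ref{ideal}) to each slice. For $n=0$ it is an equality of scalars in
$M(\CF,\CG)$, and so holds in $k$ when this algebra is nonzero.
\end{pf}

The converse for nondegenerate families comes from the formula for the
invariant state of a linking algebra in \cite{BDV}. We observe that this
formula makes sense without positivity.

\begin{propos}\label{nondeg}
Over any field, two nondegenerate families with $\CF\equiv\CG$ are quantum
isomorphic.
\end{propos}
\begin{pf}
We have $\langle K_\CF,L_\CF\rangle=\langle K_\CG,L_\CG\rangle$ for all gadgets
$K,L$ with $n$ legs. By nondegeneracy, $L_\CF=0$ if and only if $L_\CG=0$. Hence
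for $x\in V^{\tens n}$ there is a unique $H_nx\in P_n(\CG)$ such that
\[ \langle H_nx,L_\CG\rangle=\langle x,L_\CF\rangle\quad
   \hbox{for all gadgets $L$ with $n$ legs}. \]
If $E$ is elementary then $E_\CG H_nx\in P_m(\CG)$, and (\ref{transpose}) gives
\[ \langle E_\CG H_nx,L_\CG\rangle=\langle H_nx,(E^\vee L)_\CG\rangle
   =\langle x,(E^\vee L)_\CF\rangle=\langle E_\CF x,L_\CF\rangle. \]
Thus $E_\CG H_n=H_mE_\CF$. The entries of the $u^{(n)}$ form a basis of the free
algebra, so there is a linear functional $h$ on it with $h(u^{(n)})=H_n$
entrywise. It vanishes on (\ref{ideal}), while $h(1)=H_0=1$. Therefore $1$ is
not in the ideal of relations.
\end{pf}

From now on $k=\C$, and $\|\ \|$ is the standard Hermitian norm. We call
$\CF,\CG$ {\em unitarily} quantum isomorphic if $M(\CF,\CG)$ has a unital
representation on a nonzero Hilbert space in which the $u^a{}_i$ are bounded
and self-adjoint. Set
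$(x^\dagger)^{i_1\cdots i_n}=\overline{x^{i_n\cdots i_1}}$, so that
$\langle x,x^\dagger\rangle=\|x\|^2$.

We recall the following consequence of Woronowicz's Tannaka--Krein theorem
\cite{Wor} and \cite[Section~3]{BDV}. Given two unitary fibre functors
$\omega,\omega'$ on a rigid $C^*$-tensor category, there are a nonzero unital
$C^*$-algebra $A$ and unitaries $u_X\in B(\omega X,\omega'X)\tens A$, natural in
$X$, with $u_1=1$ and $u_{X\tens Y}=(u_X)_{13}(u_Y)_{23}$. We will use it in the
following form.

\begin{propos}\label{unitary}
If $\|K_\CF\|=\|K_\CG\|$ for every gadget $K$, then $\CF,\CG$ are unitarily
quantum isomorphic.
\end{propos}
\begin{pf}
Enlarge the families by the signatures $F_s^\dagger$ and $G_s^\dagger$. Draw a
closed diagram for the enlarged family on the sphere, and cut it along a simple
closed curve which separates the old vertices from the new ones and meets the
edges transversally. Its value is then $\langle D_\CF,(D'_\CF)^\dagger\rangle$
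for two diagrams $D,D'$ with old labels, and likewise for $\CG$. These Hermitian
products agree by polarisation. So the enlarged families are planar
indistinguishable. Their spaces $P_n$ are stable under $\dagger$, hence
nondegenerate, and so the same gadgets have value zero for both.

For each enlarged family, the linear combinations of composites of elementary
operations are closed under tensor products and adjoints. By the preceding
paragraph, $E_\CF\mapsto E_\CG$ is an isomorphism between the two resulting
$*$-categories. Adding direct sums and subobjects, we obtain one rigid
$C^*$-tensor category with two unitary fibre functors. The unitary $u$ belonging
to its generating object satisfies the relations of $M(\CF,\CG)$. Finally
$u^*=u^{-1}=u^t$, so its entries are self-adjoint.
\end{pf}

The {\em quantum orbit} of $\CF$ is the set of families $\CF'$ with
$M(\CF,\CF')\ne0$. We say that $\CF,\CG$ are quantum isomorphic {\em in the
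limit} if the closures of their quantum orbits, under entrywise convergence,
contain quantum isomorphic families. This is the case in particular when the
two closures meet, and for the orbits of a group the two conditions would be
equivalent. It implies $\CF\equiv\CG$, by Proposition~\ref{easy} and continuity.
Our counterexamples come from the fact that a nonzero tensor factor can be
cancelled in $M(\CF,\CG)$, even when no diagram can remove it.

\begin{propos}\label{cancel}
Let $\CE$ be a family, $w$ a signature and $n\ge1$, and put
\[ \CF=(\CE,w^{\tens n},w^{\tens(n+1)}),\qquad \CG=(\CE,0,0). \]
Suppose that
\begin{itemize}
\item[(a)] every closed diagram for $\CF$ which uses one of the last two
signatures has value zero;
\item[(b)] some closed diagram for $(\CE,w)$ which uses $w$ has nonzero value.
\end{itemize}
Then $\CF\equiv\CG$, but $\CF,\CG$ are not quantum isomorphic in the limit.
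\end{propos}
\begin{pf}
Condition (a) gives $\CF\equiv\CG$, and (b) implies $w\neq0$. Let $r$ be the
arity of $w$ and let $\CF'=(\CE',S,T)$ be in the quantum orbit of $\CF$. Then
$S\ne0$ by Proposition~\ref{easy}, and over $M(\CF,\CF')$ we have
\[ T=u^{(rn+r)}(w^{\tens n}\tens w)=S\tens u^{(r)}w. \]
Dividing by a nonzero entry of $S$ shows that $w'=u^{(r)}w$ has scalar entries.
It follows that $S=w'^{\tens n}$ and that $(\CE,w)$ and $(\CE',w')$ are quantum
isomorphic.

Let $D$ consist of $n$ disjoint copies of the diagram in (b), and let $c\ne0$ be
its value. It has $nm$ vertices labelled $w$, for some $m\ge1$. Its value is a
linear function of the tensor product of the signatures placed at these
vertices. Hence there is a polynomial $p$ in finitely many entries of $\CE'$ and
$S$, depending only on $D$ and homogeneous of degree $m$ in $S$, such that
\[ p(\CE',S)=D_{(\CE',w')}=D_{(\CE,w)}=c. \]
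The identity $p=c$ extends to the closure of the quantum orbit of $\CF$, so
$S\neq0$ throughout that closure. On the closure of the quantum orbit of $\CG$ we
have $S=0$. By Proposition~\ref{easy}, no member of the first is quantum
isomorphic to a member of the second.
\end{pf}

\section{Planar counting for constraint functions}

A {\em constraint family} consists of the equality signatures
$\sum_i e_i^{\tens n}$, $n\ge1$, together with further signatures called
constraint functions. When we compare two constraint families, the equalities
carry the same labels in both.

In a closed diagram we may subdivide every edge by a binary equality, contract
the edges between equality vertices and delete the resulting loops. This gives a
plane bipartite graph of {\em variables} and {\em constraints}. The value is the
sum, over all assignments of $1,\dots,q$ to the variables, of the product of the
constraints. Thus closed diagrams are planar \#CSP instances, and their values
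are partition functions. For constraint families, (\ref{ideal}) says in
particular that each row and column of $u$ consists of orthogonal idempotents
with sum $1$. A self-adjoint solution is therefore a quantum permutation matrix
\cite{Wan}, and unitary quantum isomorphism is the notion used in
\cite{MR,CY1}.

\subsection{Domains with five or more points}

Let $q\ge5$, let $\zeta$ be a primitive cube root of unity, and set
\[ x=e_1-e_2,\qquad y=e_3+\zeta e_4+\zeta^2e_5,\qquad w=x\tens y. \]

\begin{propos}\label{five}
The constraint families with constraint functions $(w^{\tens6},w^{\tens7})$ and
$(0,0)$ are planar indistinguishable, but are not quantum isomorphic in the
limit.
\end{propos}
\begin{pf}
We apply Proposition~\ref{cancel}, with $\CE$ the equalities and $n=6$. Two
variables joined by six parallel copies of $w$ give the value
$\sum_i x_i^6\sum_j y_j^6=6$. This is (b).

For (a), suppose that an instance with at least one constraint has nonzero
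value. We may take it to be connected. Each of its $e$ edges carries a factor
$x$ or $y$, and these alternate around each constraint. The value is a product
over the variables, where a variable with $a$ edges of type $x$ and $b$ of type
$y$ contributes $\sum_i x_i^ay_i^b$. This is nonzero only when $b=0$ and $2|a$,
or $a=0$ and $3|b$. There are $e/2$ edges of each type, and each constraint has
degree at least $12$. So the number $v$ of vertices satisfies
\[ v\le\frac e4+\frac e6+\frac e{12}=\frac e2. \]
Consecutive edges at a constraint have different types and therefore end at
different variables. Hence no face has length two. As the graph is bipartite,
every face has length at least four, and the number of faces is $f\le e/2$. This
gives $v-e+f\le0$, contrary to Euler's formula.
\end{pf}

The mirror image of each of these constraint functions is a cyclic shift of it,
so reflections give no further instances.

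\subsection{Constraints of small arity}

On an arbitrary domain, the theorem of \cite{MR,CY1} survives for complex values
in arity at most two, and in no greater arity.

\begin{propos}\label{arity}
Planar indistinguishable constraint families whose constraint functions have
arity at most two are unitarily quantum isomorphic. On $18$ points there is a
nonzero constraint function of arity three which is planar indistinguishable
from zero.
\end{propos}
\begin{pf}
For a constraint function of arity at most two, the entrywise powers are values
of diagrams, obtained by placing copies in parallel. The zeroth power is a
tensor product of unary equalities. Choose a polynomial which sends every entry
of $F_s$ and of $G_s$ to its complex conjugate. Applying it entrywise and
rotating the legs, we obtain one gadget with the values $F_s^\dagger$ and
$G_s^\dagger$. Consequently, for any gadget $K$, the numbers $\|K_\CF\|^2$ and
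$\|K_\CG\|^2$ are the two values of one closed gadget. Now use
Proposition~\ref{unitary}.

For the second statement, divide the domain into three blocks of six points. Let
$x_j$ take each sixth root of unity once on block $j$ and vanish elsewhere, and
consider $x_1\tens x_2\tens x_3$. In a connected instance with a constraint and
with nonzero value, each variable has edges of one type only and degree
divisible by six. Thus $v\le e/6+e/3$, and $f\le e/2$ as before, whichever way
the constraints are oriented. This again contradicts Euler's formula.
\end{pf}

\subsection{Domains with at most four points}

Let $q=4$. We use an explicit form of the twist relating $S_4^+$ to $SO_3$
\cite{BB}. Identify $V$ with the algebra of functions on a Klein four-group. It
has the basis of characters $\chi_\alpha$, $\alpha\in\Lambda=\Z_2^2$, with
$\chi_\alpha\chi_\beta=\chi_{\alpha+\beta}$, and the cup is
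$\frac14\sum\chi_\alpha\tens\chi_\alpha$. We give
$\chi_{\alpha_1}\tens\cdots\tens\chi_{\alpha_n}$ the degree
$\alpha_1+\cdots+\alpha_n$ and write $x=\sum_\gamma x_{[\gamma]}$ for the
resulting orthogonal decomposition of $x\in V^{\tens n}$.

Let $B=M_2(\C)$, with $SL_2(\C)$ acting by conjugation, and let $\sigma_\alpha$
be the Pauli matrices, with $\sigma_0=1$. Define scalars of modulus one by
\[ \sigma_{\alpha_1}\cdots\sigma_{\alpha_n}
   =c(\alpha_1,\dots,\alpha_n)\,\sigma_{\alpha_1+\cdots+\alpha_n},\qquad
   \sigma_\beta\sigma_\gamma\sigma_\beta=\epsilon(\beta,\gamma)\,\sigma_\gamma. \]
Here $\epsilon$ is a nondegenerate bicharacter with values $\pm1$. We define
$\phi:V^{\tens n}\to B^{\tens n}$ by
\[ \phi(\chi_{\alpha_1}\tens\cdots\tens\chi_{\alpha_n})
   =c(\alpha_1,\dots,\alpha_n)^{-1}\,
   \sigma_{\alpha_1}\tens\cdots\tens\sigma_{\alpha_n}. \]
This is an isometry for the $SU_2$-invariant norm $\|b\|^2=2\tr(b^*b)$ on $B$.
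If $x,y$ have degree zero then $\phi(x\tens y)=\phi x\tens\phi y$, and $\phi x$
is fixed by conjugation by each $\sigma_\beta$.

\begin{lemma}\label{twist}
If $\theta:B^{\tens n}\to B^{\tens m}$ is linear and $SL_2$-equivariant, then
$\phi^{-1}\theta\phi$ is a linear combination of composites of elementary
operations in which the only signatures are equalities. For each gadget $K$
there is a gadget $K^0$ such that $K^0_\CF=(K_\CF)_{[0]}$ for every constraint
family $\CF$ on four points.
\end{lemma}
\begin{pf}
Equivariant maps between tensor powers of $\C^2$ are spanned by noncrossing
pairings \cite{RTW}. Writing $B=\C^2\tens(\C^2)^*$ and slicing such a pairing, we
find that $\theta$ is generated by four operations: multiplying adjacent
factors, applying $\frac12\tr$, inserting $1$, and inserting
$\sum\sigma_\alpha\tens\sigma_\alpha=2\sum e_{ij}\tens e_{ji}$. (A cup placed
inside a copy of $B$ is the map $b\mapsto\sum be_{ij}\tens e_{ji}$.) Under $\phi$
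these correspond to multiplying adjacent factors of $V$, averaging over the
domain, inserting the constant function $1$, and inserting
$\sum\chi_\alpha\tens\chi_\alpha$. For the first, this is the identity
\[ c(\dots,\alpha,\beta,\dots)=c(\alpha,\beta)\,c(\dots,\alpha+\beta,\dots), \]
and the others follow from $\frac12\tr\sigma_\alpha=\delta_{\alpha,0}$ and
$\sigma_0=\sigma_\alpha^2=1$. All four operations on $V$ are built from
equalities, which proves the first statement.

For the second, enclose $x=K_\CF$ in a cup. This gives the value
$x'=\frac14\sum_\beta\chi_\beta\tens x\tens\chi_\beta$ of another gadget, and
\[ \phi x'=\frac14\sum_{\beta,\gamma}\epsilon(\beta,\gamma)\,
   \sigma_\beta\tens\phi x_{[\gamma]}\tens\sigma_\beta. \]
The equivariant map $b\tens z\tens b'\mapsto\frac12\tr(bb')z$ takes this to
$\phi x_{[0]}$. By the first statement we obtain $K^0$, and the construction does
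not depend on $\CF$.
\end{pf}

We also need the Kempf--Ness theorem \cite{KN}. Let $v$ be a vector in a
finite-dimensional rational representation of $SL_2(\C)$ with an
$SU_2$-invariant Hermitian product $(\ ,\ )$. If $(\xi v,v)=0$ for all
$\xi\in sl_2(\C)$, then the orbit of $v$ is closed and $v$ has least norm in it.
Moreover, distinct closed orbits are separated by invariant polynomials
\cite{MFK}.

\begin{propos}\label{four}
If $q\le4$, then planar indistinguishable complex constraint families are
unitarily quantum isomorphic.
\end{propos}
\begin{pf}
By Proposition~\ref{unitary} it is enough to show $\|K_\CF\|=\|K_\CG\|$ for every
gadget $K$. First let $q=4$, and put $v=\phi K^0_\CF$ and $v'=\phi K^0_\CG$. A
homogeneous invariant polynomial of degree $r$ has the form
$v\mapsto\theta(v^{\tens r})$ for an invariant linear functional $\theta$. Since
$K^0_\CF$ has degree zero, $v^{\tens r}=\phi((K^0_\CF)^{\tens r})$, and similarly
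for $v'$. By Lemma~\ref{twist}, $\theta(v^{\tens r})$ and $\theta(v'^{\tens r})$
are the two values of one closed gadget. Hence all invariant polynomials agree
at $v$ and $v'$.

The vector $v$ is fixed by the elements $i\sigma_\beta\in SU_2$, $\beta\neq0$.
So the linear functional $\xi\mapsto(\xi v,v)$ is invariant under conjugation by
them. It vanishes, because each traceless Pauli matrix anticommutes with another
one. The same holds for $v'$. Both vectors therefore have closed orbits and have
least norm in these orbits. The orbits coincide, so $\|v\|=\|v'\|$. We have shown
that
\begin{equation}\label{zero}
\|(K_\CF)_{[0]}\|=\|(K_\CG)_{[0]}\|\quad\hbox{for every gadget $K$}.
\end{equation}

For any $x\in V^{\tens n}$, Fourier inversion on $\Lambda$ gives
\[ \|(x^{\tens2r})_{[0]}\|^2=\frac14\sum_\beta
   \Bigl(\sum_\gamma\epsilon(\beta,\gamma)\|x_{[\gamma]}\|^2\Bigr)^{2r}. \]
The right side lies between $\frac14\|x\|^{4r}$ and $\|x\|^{4r}$. Hence
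$\|x\|=\lim_r\|(x^{\tens2r})_{[0]}\|^{1/(2r)}$. Applying (\ref{zero}) to the
gadgets $K^{\tens2r}$, we get $\|K_\CF\|=\|K_\CG\|$.

If $q<4$, extend all the signatures, including the equalities, by zero to four
points. Then adjoin the equalities on four points, giving constraint families
$\tilde\CF,\tilde\CG$. In an instance for these, an isolated variable contributes
a factor $4$. Any other variable contributes only through the values
$1,\dots,q$, and may be replaced by an old equality. Thus
$\tilde\CF\equiv\tilde\CG$. Given $K$, subdivide all its edges, arcs and circles
by the old binary equality. The values of the resulting gadget on
$\tilde\CF,\tilde\CG$ are the extensions by zero of $K_\CF,K_\CG$. They have equal
norms by the case $q=4$.
\end{pf}

\begin{corol}\label{csp}
For complex constraint families on $q$ points, the following are equivalent.
\begin{itemize}
\item[(i)] Planar indistinguishability implies unitary quantum isomorphism.
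\item[(ii)] Planar indistinguishability implies quantum isomorphism in the limit.
\item[(iii)] $q\le4$.
\end{itemize}
\end{corol}
\begin{pf}
Clearly (i) implies (ii). Proposition~\ref{five} shows that (ii) implies (iii),
and Proposition~\ref{four} that (iii) implies (i).
\end{pf}

\section{Planar Holant problems}

We now drop the equalities and consider arbitrary families. For $q\ge2$ put
$f_\pm=(e_1\pm ie_2)/\sqrt2$, so that $f_\pm\cdot f_\pm=0$ and $f_+\cdot f_-=1$.
The signature $f_+$ is indistinguishable from zero, with or without planarity
\cite{CGW}, so an exact converse to Proposition~\ref{easy} is impossible.
However, $f_+$ tends to zero under orthogonal transformations. The question is
whether passing to such limits is always enough, as it is without planarity
\cite{CY2}.

\subsection{Domains with three or more points}

Let $q\ge3$, put $s=e_3$, and let
\[ w=s\tens f_+\tens s\tens f_+\tens s\tens f_-\tens f_-. \]
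Here too, the mirror image of each tensor power of $w$ is a cyclic shift of it.

\begin{propos}\label{three}
The families $(w^{\tens2},w^{\tens3})$ and $(0,0)$ are planar indistinguishable,
but are not quantum isomorphic in the limit.
\end{propos}
\begin{pf}
We apply Proposition~\ref{cancel} with $\CE$ empty and $n=2$. Apart from
circles, the value of a closed diagram is the product over its edges of the dot
products of the two vectors at their ends. It is nonzero precisely when every
edge joins $s$ to $s$ or $f_+$ to $f_-$.

For (b), colour the three pairs of opposite edges of a tetrahedron by $0,1,2$.
The half-turns of the tetrahedron preserve the colouring and act transitively on
the vertices. So we can arrange that the colours occur in the anticlockwise order
$0,1,2$ at every vertex. Place $w$ at each vertex, with its three factors $s$ on
these edges in that order. Every face then has two corners containing one leg
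$f_+$ and one corner containing two legs $f_-$. Joining the last corner to the
other two inside each face gives a closed diagram of value $1$.

For (a), suppose that a connected closed diagram with at least one vertex has
nonzero value. We assign integer heights to its faces. As we move anticlockwise
around a vertex, the height is to change by $+1,-1,0$ on crossing a leg
$f_+,f_-,s$ respectively. The rules at the two ends of an edge agree, since the
edge is crossed in opposite directions. The total change around each vertex is
zero. As the sphere is simply connected, such heights exist. An edge joining $s$
to $s$ has the same height on both sides, and we colour it by this height
modulo~$3$. By the form of $w$, the colour increases by one from each such edge
to the next one anticlockwise around a vertex.

Delete all the other edges and take a connected component, with $v$ vertices,
$e$ edges and $f$ faces. Every degree is at least six, so $v\le e/3$. The
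boundary of a face is traced by repeatedly following an edge and then turning to
the next edge anticlockwise. The colour increases by one at each turn, so every
face has length divisible by three, and $f\le2e/3$. Thus $v-e+f\le0$, a
contradiction.
\end{pf}

\subsection{The Boolean domain}

Let $q=2$. The orthogonal transformations $f_\pm\mapsto t^{\pm1}f_\pm$,
$t\in\C^\times$, grade $V^{\tens n}$ by integer {\em weights}. The weights of a
tensor are those of its nonzero components. Least weights add under tensor
products of nonzero tensors, as do greatest weights. Call a family {\em balanced}
if either all its weights are zero, or both a positive and a negative weight
occur among its signatures.

\begin{propos}\label{boolean}
A balanced family on two points is nondegenerate.
\end{propos}
\begin{pf}
Let $N_n\subseteq P_n(\CF)$ be the kernel of the pairing. Consider diagrams with
additional vertices, which carry elements of the spaces $P_m(\CF)$. If such a
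diagram is closed and one vertex carries an element of $N_n$, its value is zero,
because the remainder has value in $P_n(\CF)$. It follows that any such diagram
with $m$ legs and a vertex carrying an element of $N_n$ has value in $N_m$.

We claim that the weights of a nonzero $x\in N_n$ are all positive or all
negative. Replacing $x$ by $x\tens x$, we may assume that $n$ is even. We use the
sign twist relating $O_2^+$ to $SU_2$ \cite{Ban1}. Let $zf_\pm=\pm f_\pm$ and, on
even tensor powers of $V$, let
\[ \psi=1\tens z\tens\cdots\tens1\tens z,\qquad Z=z\tens\cdots\tens z. \]
These commute and preserve weights, and $\psi$ respects tensor products.
Conjugation by $\psi$ turns the insertion of a cup and the contraction of
adjacent factors into the corresponding operations for the alternating form with
$\det(f_+,f_-)=1$, up to sign. By \cite{RTW}, $\psi^{-1}\theta\psi$ is therefore
a linear combination of composites of cups and contractions, for every
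$SL_2$-equivariant linear map $\theta$ between even tensor powers.

Enclosing $x$ in a cup gives
$x'=f_+\tens x\tens f_-+f_-\tens x\tens f_+\in N_{n+2}$, with
\[ \psi x'=f_-\tens\psi Zx\tens f_+-f_+\tens\psi Zx\tens f_-. \]
Contracting the outer factors by $\det$ is equivariant and gives $-2\psi Zx$.
Hence $Zx\in N_n$. A homogeneous invariant of positive degree in the pair
$(\psi x,\psi Zx)$ is a sum of invariant functionals applied to tensor products
of these two vectors. So all such invariants vanish. By the Hilbert--Mumford
criterion \cite{MFK}, there is a nontrivial one-parameter subgroup $\lambda$ of
$SL_2$ such that the span $W$ of the pair lies in the sum of the positive weight
spaces of $\lambda$.

This sum depends only on the positive eigenline $\ell\subset V$ of $\lambda$.
Indeed, it is the sum of the subspaces $U_1\tens\cdots\tens U_n$ with each $U_j$
equal to $\ell$ or $V$, and more than half of them equal to $\ell$. For two
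distinct lines the two sums intersect in zero, as one sees in a basis adapted to
both lines. Thus $\ell$ is determined by $W$. Since $ZW=W$, we have $z\ell=\ell$,
so $\ell$ is $\C f_+$ or $\C f_-$. This proves the claim.

Now suppose that $0\ne x\in N_n$. By symmetry we may assume that its least weight
is $a>0$. If all weights of $\CF$ are zero, then so are those of $P_n(\CF)$,
which is a contradiction. Otherwise some $F_s$ has least weight $-b<0$. Then
$x^{\tens b}\tens F_s^{\tens a}$ is a nonzero element of some $N_m$ with least
weight zero, contrary to the claim.
\end{pf}

\begin{corol}\label{holant}
Planar indistinguishability of complex families on $q$ points is equivalent to
quantum isomorphism in the limit if and only if $q\le2$.
\end{corol}
\begin{pf}
For $q\ge3$ it fails by Proposition~\ref{three}. For $q=1$ every family is
nondegenerate, and Proposition~\ref{nondeg} applies. Let $q=2$. Put
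$\CF^\circ=\CF$ if $\CF$ is balanced, and otherwise let $\CF^\circ$ consist of
the weight zero components of the signatures. In the second case, all the
nonzero weights of $\CF$ have the same sign. So $\CF^\circ$ is the limit of the
transforms of $\CF$ under $f_\pm\mapsto t^{\pm1}f_\pm$, as $t\to0$ or
$t\to\infty$. These transforms lie in the quantum orbit, since an orthogonal
matrix taking $\CF$ to $\CF'$ is a character of $M(\CF,\CF')$.

In both cases $\CF^\circ$ is balanced and lies in the closure of the quantum
orbit of $\CF$, whence $\CF^\circ\equiv\CF$. If $\CF\equiv\CG$, then
$\CF^\circ\equiv\CG^\circ$, and these two families are quantum isomorphic by
Propositions~\ref{boolean} and~\ref{nondeg}.
\end{pf}

\end{document}
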